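\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nonedge}[1]{\overline{#1}}

\begin{document}

\title{A short proof of the strengthened Murty--Simon bound\\
for diameter $2$ critical graphs with a dominating edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of diameter~$2$ is \emph{diameter-$2$-critical} when none of its edges
can be deleted without making the diameter grow. The Murty--Simon conjecture,
recently proved by Das and Fox, bounds the size of such a graph on $n$ vertices
by $\lfloor n^2/4\rfloor$. Dailly, Foucaud and Hansberg showed that the bound
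drops to $\lfloor n^2/4\rfloor-2$ for non-bipartite graphs with a dominating
edge, with one exception on six vertices. We give a short, self-contained proof
of their theorem. It starts from the same count of non-edges, but replaces their
structural analysis by a change of partition in one case and by a single
extremal choice in the other.
\end{abstract}

\section{Introduction}

A graph is \emph{diameter-$2$-critical}, or D2C, if it has diameter~$2$ and loses
this property whenever an edge is deleted. The Murty--Simon conjecture
(see~\cite{CH79}) asserts that a D2C graph on $n$ vertices has at most
$\lfloor n^2/4\rfloor$ edges, and that only
$K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has that many. Fan~\cite{Fan} obtained
the bound for $n\le 24$ and $n=26$, and F\"uredi~\cite{Furedi} settled the
conjecture for very large~$n$. A proof for all $n$ was given in 2026 by Das and
Fox~\cite{DF}.

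An edge $uv$ is \emph{dominating} if every vertex is adjacent to $u$ or to $v$.
For D2C graphs with such an edge, the bound $\lfloor n^2/4\rfloor$ is due to
Hanson and Wang~\cite{HW03}, and the case of equality was treated by Haynes,
Henning, van der Merwe and Yeo~\cite{HHMY} and by Wang~\cite{Wang}. These results,
like the theorem of Das and Fox, leave room for a non-bipartite graph with
$\lfloor n^2/4\rfloor-1$ edges. There is one: the graph $H_5$ of
Figure~\ref{fig:H5}, with six vertices and eight edges. Dailly, Foucaud and
Hansberg proved that no other has a dominating edge.

\begin{theorem}[Dailly, Foucaud and Hansberg~\cite{DFH}]\label{thm:main}
Apart from $H_5$, every non-bipartite D2C graph of order $n$ that has a
dominating edge has at most $\lfloor n^2/4\rfloor-2$ edges.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,thick,fill=white,inner sep=2pt}]
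\node[vx,label=above:$u$] (u) at (0,1.5) {};
\node[vx,label=left:$p$]  (p) at (-1.6,1.5) {};
\node[vx,label=right:$z$] (z) at (1.6,1.5) {};
\node[vx,label=left:$a$]  (a) at (-0.8,0.7) {};
\node[vx,label=right:$v$] (v) at (0.8,0.7) {};
\node[vx,label=below:$b$] (b) at (0,0) {};
\draw (u)--(p)--(a)--(u)--(z)--(v)--(b)--(a);
\draw[line width=0.7mm] (u)--(v);
\end{tikzpicture}
\caption{The exceptional graph $H_5$, labelled as in Lemma~\ref{lem:nonempty}.}
\label{fig:H5}
\end{figure}

The proof in~\cite{DFH} is the only one we know, and it is long. Following Hanson
and Wang, it splits the vertices into two parts and maps the edges inside the
parts injectively to the non-edges between them. One must then find two non-edges
that the map misses. There are two cases, depending on whether a certain set
$P_{uv}$ is empty. If it is not, the argument branches on the sizes of the parts
and on the position of a missed non-edge. If it is, the edges inside the parts
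are oriented, and the argument goes through the directed cycles, transitive
triangles, sources, sinks and components of this orientation.

We keep the injection and the two cases, and give a direct argument for each.
When $P_{uv}\neq\emptyset$, we move one vertex of $P_{uv}$ to the other part,
after which $H_5$ emerges in a few lines. When $P_{uv}=\emptyset$, we consider a
vertex with as many neighbours as possible in the opposite part, chosen away from
the one non-edge that may be missed. This gives a statement that is incompatible
with its own mirror image. We need no orientation, no comparison of the sizes of
the parts, and no outside result.

Several smaller ingredients also have precedents. The remark that one edge cannot
account for two non-edges is used throughout~\cite{DFH} and~\cite{Wang}. The
vertices that we call partners occur in both papers, and Wang also chooses a
vertex by maximizing its degree into the opposite part. Lemma~\ref{lem:leaf}
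exploits an edge between the parts that lies in a triangle, as does the treatment
of sinks in~\cite{DFH}. The language of critical paths is that of~\cite{DF}.

Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclusion} some
closing remarks.

\section{The bound for graphs with a dominating edge}\label{sec:proof}

We set up the count in Section~\ref{sec:prelim}, study the two cases in
Sections~\ref{sec:nonempty} and~\ref{sec:empty}, and finish in
Section~\ref{sec:end}.

\subsection{Preliminaries: critical paths and conflicts}\label{sec:prelim}

Throughout, $G$ is a non-bipartite D2C graph with vertex set $V$, order $n$, size
$m$ and a dominating edge $uv$. We write $N(x)$ and $N[x]$ for the open and closed
neighbourhoods of $x$, and $\nonedge{xy}$ for the pair $\{x,y\}$ when we regard it
as a non-edge.

A path $xyz$ is \emph{critical} if $x$ and $z$ are non-adjacent and $y$ is their
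only common neighbour. Given an edge of this path, the \emph{third vertex} is the
vertex of the path outside that edge. Let $P_{uv}$ be the set of vertices $p$ such
that $puv$ or $pvu$ is a critical path.

\begin{observation}\label{obs:critical}
The following hold.
\begin{itemize}
\item[(a)] If $xyw$ is a triangle, then $xy$ lies on a critical path whose third
vertex is not in $N[w]$.
\item[(b)] If $x\neq v$ and $ux$ is an edge of a triangle, then there is a
critical path $xux'$. The same is true with $u$ and $v$ exchanged.
\end{itemize}
\end{observation}

\begin{proof}
(a) Deleting $xy$ puts two vertices at distance more than~$2$. Because of $w$,
they are not $x$ and $y$. So they are the ends of a critical path through $xy$,
say $xyz$. As $w$ is a neighbour of $x$ other than $y$, it is neither $z$ nor a
neighbour of $z$.

(b) By (a), $ux$ lies on a critical path. If this path were $uxz$, then
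$z\notin N(u)$ would give $z\in N(v)$, and $v$ would be a second common neighbour
of $u$ and $z$.
\end{proof}

Given a partition $(X,Y)$ of $V$, call an edge \emph{inner} if its ends are in the
same part, and a non-edge \emph{crossing} if its ends are in different parts. A
path of length~$2$ between the ends of a crossing non-edge has exactly one inner
edge, and we say that this edge \emph{covers} the non-edge.

\begin{definition}
A \emph{conflict} is a set of two crossing non-edges covered by the same inner
edge. The partition is \emph{good} if every inner edge lies on a critical path
whose third vertex is in the other part.
\end{definition}

The next lemma is the count of~\cite{HW03,DFH}, in the form that we need.

\begin{lemma}\label{lem:count}
If $m\geq\lfloor n^2/4\rfloor-1$, then the conflicts of a good partition, if there
are any, all have a common member.
\end{lemma}

\begin{proof}
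For each inner edge $e$, choose a critical path as in the definition, and let
$f(e)$ be the crossing non-edge between its ends. Then $e$ is the only edge
covering $f(e)$, so $f$ is injective. Call a crossing non-edge \emph{free} if it is
not in the image of $f$. If $k$ non-edges are free, then
$m=|X||Y|-k\leq\lfloor n^2/4\rfloor-k$, and so $k\leq 1$. Every non-edge covered by
$e$, other than $f(e)$, is free. Hence every conflict contains a free non-edge.
\end{proof}

\subsection{The case $P_{uv}\neq\emptyset$}\label{sec:nonempty}

\begin{lemma}\label{lem:nonempty}
If $P_{uv}\neq\emptyset$ and $m\geq\lfloor n^2/4\rfloor-1$, then $G$ is $H_5$.
\end{lemma}

\begin{proof}
By symmetry, let $puv$ be a critical path. Put $B=V\setminus N[u]$ and
$K=N(p)\setminus\{u\}$. The set $B$ is nonempty, since otherwise any edge avoiding
$u$ could be deleted, and $G$ is not a star. We have $B\subseteq N(v)$ and
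$K\cap N[v]=\emptyset$. So $p$ has no neighbour in $B$, and $K\subseteq N(u)$. As
the diameter is~$2$, every vertex of $B$ has a neighbour in $K$; in particular
$K\neq\emptyset$.

We claim that the partition
\[
X=N(u)\setminus\{p\},\qquad Y=B\cup\{u,p\}
\]
is good. By Observation~\ref{obs:critical}(a), an edge inside $X$ lies on a
critical path with third vertex outside $N[u]$, hence in $Y$. Likewise, an edge
inside $B$ lies on a critical path with third vertex outside
$N[v]\supseteq B\cup\{u\}$. That vertex has a neighbour in $B$, so it is not $p$,
and it lies in $X$. The only other inner edge is $pu$, which lies on $puv$. Thus
the claim holds and Lemma~\ref{lem:count} applies.

Let $Z=X\setminus(K\cup\{v\})$. For each $a\in K$, apply
Observation~\ref{obs:critical} to the edges $pa$ and $ua$ of the triangle $upa$.
Part (a) gives a critical path $pab_a$ with $b_a\in B$. The only neighbour of $b_a$
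in $K$ is $a$, so the vertices $b_a$ are distinct and $|K|\leq|B|$. Part (b) gives
a critical path $auz_a$. Here $z_a\notin K\cup\{p\}$ because $a$ is adjacent to
$p$, and $z_a\neq v$ because $b_a$ is adjacent to both $a$ and $v$. Hence
$z_a\in Z$.

The edge $pu$ covers $\nonedge{pv}$ and every $\nonedge{pz}$ with $z\in Z$. Three
such non-edges would form three conflicts with no common member. Therefore $Z$ is
a single vertex $z$, and $\{\nonedge{pv},\nonedge{pz}\}$ is a conflict. Now $auz$
is critical for every $a\in K$. So $z$ has no neighbour in $K$, and none in $B$
either, since every vertex of $B$ has a neighbour in $K$. Thus
$N(z)\subseteq\{u,v\}$. As $z$ is within distance~$2$ of the vertices of $B$, the
edge $zv$ is present, and it covers $\nonedge{zb}$ for all $b\in B$. Two of these
non-edges would form a conflict disjoint from $\{\nonedge{pv},\nonedge{pz}\}$.
Hence $B=\{b\}$ and $K=\{a\}$ are singletons. All adjacencies among
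$u,v,p,z,a,b$ have now been determined, and they are those of
Figure~\ref{fig:H5}.
\end{proof}

\subsection{The case $P_{uv}=\emptyset$}\label{sec:empty}

In this section we assume that $P_{uv}=\emptyset$. By
Observation~\ref{obs:critical}(a), the edge $uv$ is in no triangle, so
$(N(u),N(v))$ is a partition of $V$. By the same observation, this partition is
good. Put
\[
A=N(u)\setminus\{v\},\qquad B=N(v)\setminus\{u\}.
\]
Each inner edge lies inside $A$ or inside $B$. Each crossing non-edge joins $A$ to
$B$, and its ends have a common neighbour, which lies in $A\cup B$.

For $x\in A$, write $N_B(x)=N(x)\cap B$. This set is nonempty, as otherwise $xuv$
would be critical. Two vertices $x,x'\in A$ are \emph{partners} if $xux'$ is a
critical path, and two vertices $y,y'\in B$ are \emph{partners} if $yvy'$ is. So
partners are non-adjacent and have no common neighbour in $A\cup B$. By
Observation~\ref{obs:critical}(b) and the assumption $P_{uv}=\emptyset$,
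\begin{equation}\label{eq:partner}
\text{each end of an inner edge has a partner.}
\end{equation}
The setting is symmetric, so everything below also holds with $A$ and $B$
exchanged.

\begin{lemma}\label{lem:leaf}
Let $x\in A$ satisfy $N_B(x)=\{t\}$, and suppose that $|B|\geq 2$. Then some
neighbour of $x$ in $A$ is not adjacent to $t$.
\end{lemma}

\begin{proof}
Suppose not, so that $N(x)\subseteq N[t]\cup\{u\}$. Every $b\in B\setminus\{t\}$
has a common neighbour with $x$, which is either $t$ or a neighbour of $t$ in $A$.
So $t$ has no partner, and by~\eqref{eq:partner} it has no neighbour in $B$. The
second alternative must therefore occur, and $xt$ lies in a triangle.

By Observation~\ref{obs:critical}(a), there is a critical path $txw$ or $xtw$. In
the first case $w=u$, and $v$ is a second common neighbour of $t$ and $w$. In the
second case $w\in A\cup\{v\}$, and $u$ is a second common neighbour of $x$ and $w$.
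Both are impossible.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:key}
Let $a_0\in A$ and $b_0\in B$ be such that every conflict contains the pair
$\{a_0,b_0\}$. If there is an edge inside $A$, then $b_0$ is adjacent to a partner
of $a_0$ and to every vertex of $N_B(a_0)$.
\end{lemma}

\begin{proof}
Among the vertices of $A\setminus\{a_0\}$ that have a neighbour in $A$, choose $x$
with $|N_B(x)|$ maximum. By~\eqref{eq:partner}, $x$ has a partner $x'$. Let
$b\in N_B(x')$. Then $x$ and $b$ are non-adjacent; let $w\in A\cup B$ be a common
neighbour of theirs. We claim that
\begin{equation}\label{eq:alternative}
w=a_0,\qquad\text{or}\qquad x'=a_0\ \text{ and }\ w=b_0.
\end{equation}
If $w\in B$, then $w$ is not adjacent to $x'$, and the edge $wb$ covers both
$\nonedge{xb}$ and $\nonedge{x'w}$. As $x\neq a_0$, this conflict forces $x'=a_0$
and $w=b_0$. If $w\in A\setminus\{a_0\}$, then $|N_B(w)|\leq|N_B(x)|$ and
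$b\in N_B(w)\setminus N_B(x)$, so there is some $c\in N_B(x)\setminus N_B(w)$. The
edge $xw$ then covers $\nonedge{xb}$ and $\nonedge{wc}$, a conflict that does not
involve $a_0$. This is impossible, and~\eqref{eq:alternative} follows.

Suppose that $x'\neq a_0$. By~\eqref{eq:alternative}, $xa_0$ is an edge, and it
covers $\nonedge{xb}$ for every $b\in N_B(x')$. None of these non-edges involves
$a_0$, so $N_B(x')$ is a single vertex $t$. Since $N_B(x)$ is nonempty and avoids
$t$, we have $|B|\geq 2$. By Lemma~\ref{lem:leaf}, $x'$ has a neighbour $z\in A$
that is not adjacent to $t$. Moreover $z\neq a_0$, as $x$ and $x'$ are partners.
For any $c\in N_B(z)$, the edge $x'z$ covers $\nonedge{zt}$ and $\nonedge{x'c}$.
This is again a conflict that does not involve $a_0$, a contradiction.

Hence $x'=a_0$. In particular $x$ is not adjacent to $a_0$,
so~\eqref{eq:alternative} gives $w=b_0$ for every $b$ in the nonempty set
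$N_B(a_0)$. Thus $b_0$ is adjacent to all these vertices $b$, and to the partner
$x$ of $a_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}
Assume that $m\geq\lfloor n^2/4\rfloor-1$. If $P_{uv}\neq\emptyset$, then $G$ is
$H_5$ by Lemma~\ref{lem:nonempty}. It remains to rule out $P_{uv}=\emptyset$, for
which we use the notation of Section~\ref{sec:empty}.

Since $G$ is not bipartite, there is an inner edge, say inside $A$. Then both $A$
and $B$ are nonempty. By Lemma~\ref{lem:count}, there are $a_0\in A$ and $b_0\in B$
such that every conflict contains $\{a_0,b_0\}$; if there is no conflict, any
choice will do. By Lemma~\ref{lem:key}, $b_0$ is adjacent to every vertex of the
nonempty set $N_B(a_0)$. So there is an edge inside $B$, and we may apply
Lemma~\ref{lem:key} with $A$ and $B$ exchanged. It gives a partner $y$ of $b_0$
that is adjacent to $a_0$. But then $y\in N_B(a_0)$, so $y$ is adjacent to its
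partner $b_0$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

As $H_5$ has fewer than $\lfloor 6^2/4\rfloor$ edges, the proof above also gives the
Murty--Simon conjecture, with its case of equality, for graphs with a dominating
edge. The constant $2$ in Theorem~\ref{thm:main} cannot be raised without further
exceptions, because~\cite{DFH} lists non-bipartite D2C graphs with a dominating
edge, seven vertices and ten edges.

Dailly, Foucaud and Hansberg also raised the problem of replacing this constant by
a growing function of $n$. Our argument does not do so: Lemmas~\ref{lem:nonempty}
and~\ref{lem:key} both rely on a single non-edge belonging to all conflicts. The
proof of Lemma~\ref{lem:count} does show that $t$ pairwise disjoint conflicts of a
good partition force $m\leq\lfloor n^2/4\rfloor-t$, so one approach to that problem
is to look for many disjoint conflicts.

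\end{document}
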